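\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oY}{\overline{\mathbb{Y}}}
\newcommand{\oZ}{\overline{\mathbb{Z}}}
\newcommand{\oN}{\overline{N}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}[1]{\textnormal{\textbf{[A#1]}}}

\title{A short proof of the quasi-likelihood analysis\\ for marked point processes}
\author{Claude}
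\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Clinet's theorems on ergodic marked point processes: the polynomial large deviation inequality, local asymptotic normality, and the convergence of moments of the quasi-maximum likelihood and quasi-Bayesian estimators. An elementary interpolation inequality turns the pointwise law of large numbers into $C^2$ convergence on the whole parameter space. One Taylor expansion then places the likelihood ratio between two Gaussian functions, and the tail and moment estimates are read off from this bound. The general theory of likelihood random fields is not used. We also show that the representation of the Fisher information on which the original proof relies is necessary for the conclusion, and that it has to be counted among the hypotheses.
\end{abstract}

\section{Introduction}

Let $\oN=(\oN^\alpha)_{\alpha=1,\dots,d}$ be a marked point process on $\R_+\times\X$ whose compensator is $f^\alpha(t,x,\theta^*)\,dt\,\rho(dx)$ for an unknown $\theta^*\in\Theta\subset\R^n$. Inference from the observations on $[0,T]$ is based on the quasi-log likelihood
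\begin{equation}\label{eqLik}
l_T(\theta)=\sum_{\alpha=1}^d\int_{[0,T]\times\X}\log f^\alpha(t,x,\theta)\,\oN^\alpha(dt,dx)-\sum_{\alpha=1}^d\int_{[0,T]\times\X}f^\alpha(t,x,\theta)\,dt\,\rho(dx).
\end{equation}
The main theorem of Clinet \cite[Theorem 2.8]{Clinet} concerns the quasi-maximum likelihood estimator (QMLE) and the quasi-Bayesian estimators (QBE). Under moment, ergodicity and identifiability conditions, it states that each such estimator $\theta_T$ satisfies
\begin{equation}\label{eqMoments}
\E\big[F\big(\sqrt T(\theta_T-\theta^*)\big)\big]\to\E\big[F(\Gamma^{-1/2}\xi)\big],\qquad T\to\infty,
\end{equation}
for all continuous $F$ of polynomial growth. Here $\Gamma$ is the Fisher information and $\xi$ is a standard Gaussian vector. This comes with a polynomial large deviation inequality, local asymptotic normality (LAN) and an inverse moment bound for the likelihood ratio $\Z_T(u)=\exp(l_T(\theta^*+u/\sqrt T)-l_T(\theta^*))$, see \cite[Theorem 2.7]{Clinet}. Together these results form the quasi-likelihood analysis (QLA) of the model. Our aim is to prove them by a short argument.

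\smallskip

The approach to \eqref{eqMoments} through the field $\Z_T$ is due to Ibragimov and Has'minskii \cite{IH}, and was carried over to stochastic processes by Kutoyants \cite{Kutoyants}. Yoshida \cite{Yoshida11} obtained the polynomial large deviation inequality for general asymptotically quadratic fields. The proof in \cite{Clinet} builds on the unmarked case of Clinet and Yoshida \cite{CY}. It estimates the likelihood and its Hessian separately by means of Sobolev's embedding, proves tightness of $\Z_T$, and appeals to four results of \cite{Yoshida11}: one for large deviations, one for the inverse moment, and one for each estimator. The closest earlier simplification is Yoshida \cite{Yoshida21}, whose scope is wider than ours. It shortens the passage from large deviations to estimators, but it still imports the large deviation theorem of \cite{Yoshida11}, with five auxiliary exponents and separate conditions near $\theta^*$ and away from it. For M- and Z-estimators, moment bounds that avoid this theorem were given by Nishiyama \cite{Nishiyama} and by Negri and Nishiyama \cite{NN}. Recent direct proofs for the maximum likelihood estimator in other models \cite{BD,Nguyen} first establish consistency outside a very rare event, and then expand the likelihood equation.

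\smallskip

Our proof needs no preliminary consistency result, no summation over shells, and no tightness criterion in a function space. It starts from the remark that the field $\Y_T=T^{-1}(l_T-l_T(\theta^*))$ converges pointwise at a polynomial rate, while its third derivative stays bounded. By interpolation, it converges in $C^2$ on all of $\Theta$, at a slower polynomial rate. Since moments of every order are available, the loss in the rate costs nothing, and Taylor's formula gives
\begin{equation}\label{eqIntroBound}
e^{-K_T-C|u|^2}\le\Z_T(u)\le e^{K_T-c|u|^2}
\end{equation}
on the whole domain of $\Z_T$, where $K_T$ is bounded in every $L^p$. The large deviation inequality is now Markov's inequality for $K_T$. The normalized error of the QMLE is at most a constant times $\sqrt{K_T}$. That of a QBE is at most $2K_T$ plus a constant, by Jensen's inequality. Beyond elementary analysis and the basic properties of compensators, we use only the Burkholder--Davis--Gundy inequality and the martingale central limit theorem.

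\smallskip

The individual tools are classical. The interpolation inequality is of Gagliardo--Nirenberg type \cite{Nirenberg}, and we prove it by the scaling argument associated with the Bramble--Hilbert lemma. The doubling of exponents in Lemma \ref{lemIntegrals} is the usual proof of the Bichteler--Jacod inequality; compare \cite[Lemma A.2]{CY}. Gaussian majorants are familiar from proofs of the Bernstein--von Mises theorem, and local quadratic bracketing of the likelihood is central in Spokoiny \cite{Spokoiny}. Bounding $|u|$ by the diameter of its domain on a rare event is also standard, see for instance \cite{BD}. Our contribution is to combine these devices so that the whole QLA follows from a pointwise law of large numbers.

\smallskip

One point in the original statement requires care. In \cite[Remark 2.5]{Clinet}, the matrix $\Gamma$, defined as a Hessian, is identified with the limiting bracket of the score. This is correct if one may differentiate twice under the integral over the marks, but it does not follow from the listed assumptions. We therefore state the identity explicitly, and we prove that under the listed assumptions \eqref{eqMoments} holds \emph{if and only if} the identity does. Our proof thus covers every model for which the original statement is true.

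\smallskip

Section \ref{secQLA} presents the framework, the steps of the argument and the two theorems. Section \ref{secInfo} discusses the information identity, and Section \ref{secConclusion} concludes. All proofs are in the Appendix.

\section{Quasi-likelihood analysis for marked point processes: a direct approach}\label{secQLA}

The goal of this section is Theorems \ref{thmLAN} and \ref{thmMoments}, which correspond to Theorems 2.7 and 2.8 of \cite{Clinet}.

\subsection*{Model and notation}

On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\Pb)$, let $\oN^\alpha=\sum_{i\ge1}\delta_{(T_i^\alpha,X_i^\alpha)}$ for $\alpha=1,\dots,d$. The stopping times $T_i^\alpha$ are positive and increase strictly to infinity. The marks $X_i^\alpha$ are $\mathcal F_{T_i^\alpha}$-measurable, with values in a $\sigma$-finite measure space $(\X,\mathcal X,\rho)$. Two components never jump at the same time. The set $\Theta\subset\R^n$ is bounded, open and convex, and the compensator of $\oN^\alpha$ is $\nu^\alpha(dt,dx)=f^\alpha(t,x,\theta^*)\,dt\,\rho(dx)$ for some $\theta^*\in\Theta$. We put $\tM^\alpha=\oN^\alpha-\nu^\alpha$, and we factorize $f^\alpha$ into an intensity and a mark density:
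\[
\lambda^\alpha(t,\theta)=\int_\X f^\alpha(t,x,\theta)\rho(dx),\qquad
q^\alpha(t,x,\theta)=\frac{f^\alpha(t,x,\theta)}{\lambda^\alpha(t,\theta)}\one_{\{\lambda^\alpha(t,\theta)\neq0\}}.
\]
For $W=(W^\alpha(t,x))_\alpha$ we write $W*\nu_T=\sum_\alpha\int_{[0,T]\times\X}W^\alpha d\nu^\alpha$, and likewise $W*\oN_T$ and $W*\tM_T$.

Vectors carry the Euclidean norm, derivatives carry the operator norm, and $v^{\otimes2}=vv^\top$. For a function $g$ on $\Theta$, let
\[
|g|_k=\max_{0\le i\le k}\ \sup_{\theta\in\Theta}|\partial_\theta^ig(\theta)|.
\]
We denote by $D$ the diameter of $\Theta$ and by $r_0>0$ the distance from $\theta^*$ to $\partial\Theta$. The norm of $L^p(\Pb)$ is $\|\cdot\|_p$, and
\[
V_T=\cO(a_T)\quad\text{means}\quad\sup_{T\ge1}a_T^{-1}\|V_T\|_p<\infty\ \text{ for every }p\ge1.
\]
The constants $C$ and $C_p$ are deterministic, do not depend on $T$, and may vary between occurrences. Unless we say otherwise, $T\ge1$.

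\subsection*{Assumptions and estimators}

With the convention $\log0=0$, we require the following for each $\alpha$.

\begin{description}
\item[{[A1]}] The function $f^\alpha\ge0$ is jointly measurable, and predictable for each $\theta$. Almost surely, $f^\alpha(t,x,\cdot)$ and $\lambda^\alpha(t,\cdot)$ are three times differentiable on $\Theta$, and for each $\theta$ the sets $\{f^\alpha(\cdot,\cdot,\theta)=0\}$ and $\{f^\alpha(\cdot,\cdot,\theta^*)=0\}$ agree up to a $dt\,\rho(dx)$-null set.

\item[{[A2]}] For every $p\ge1$, the following quantities are bounded in $t\ge0$:
\begin{gather*}
\big\||\lambda^\alpha(t,\cdot)|_3\big\|_p,\qquad
\Big\|\sup_{\theta\in\Theta}\lambda^\alpha(t,\theta)^{-1}\one_{\{\lambda^\alpha(t,\theta)\ne0\}}\Big\|_p,\\
\E\int_\X|\log q^\alpha(t,x,\cdot)|_3^p\;q^\alpha(t,x,\theta^*)\rho(dx).
\end{gather*}

\item[{[A3]}] Let $\phi(a,b)=(a\log(b/a)-b+a)\one_{\{ab>0\}}$. There are $\gamma\in(0,1/2)$ and deterministic functions $\pi_\alpha,\chi_\alpha$ on $\Theta$ such that, for every $p\ge1$, as $T\to\infty$,
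\begin{gather*}
\sup_{\theta\in\Theta}T^\gamma\Big\|\frac1T\int_0^T\phi\big(\lambda^\alpha(t,\theta^*),\lambda^\alpha(t,\theta)\big)dt-\pi_\alpha(\theta)\Big\|_p\to0,\\
\sup_{\theta\in\Theta}T^\gamma\Big\|\frac1T\int_{[0,T]\times\X}\log q^\alpha(t,x,\theta)\,\nu^\alpha(dt,dx)-\chi_\alpha(\theta)\Big\|_p\to0.
\end{gather*}
\end{description}
Set $\Y(\theta)=\sum_\alpha(\pi_\alpha(\theta)+\chi_\alpha(\theta)-\chi_\alpha(\theta^*))$. By Lemma \ref{lemPointwise} below, this is the limit field of \cite{Clinet}. The identifiability condition reads:
\begin{description}
\item[{[A4]}] There is $c>0$ such that $\Y(\theta)\le-3c|\theta-\theta^*|^2$ for all $\theta\in\Theta$.
\end{description}

\begin{remark}
These conditions are implied by those with the same names in \cite{Clinet}. We have dropped the fourth derivative from \A1 and part (iv) from \A2. In \A3 we have kept a single test function $\phi$, and none of the laws of large numbers involving derivatives in $\theta$.
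\end{remark}

Lemma \ref{lemPointwise} shows that $l_T$ is Lipschitz, so it extends continuously to $\overline\Theta$. A QMLE is any $\overline\Theta$-valued random variable $\hat\theta_T$ such that $l_T(\hat\theta_T)=\sup_\Theta l_T$ whenever this supremum is attained in $\Theta$. A prior is a continuous function $\varpi$ on $\Theta$ lying between two positive constants, and its QBE is
\[
\tilde\theta_T=\int_\Theta\theta\,e^{l_T(\theta)}\varpi(\theta)\,d\theta\Big/\int_\Theta e^{l_T(\theta)}\varpi(\theta)\,d\theta.
\]

\subsection*{Asymptotic results}

Put $\Y_T(\theta)=T^{-1}(l_T(\theta)-l_T(\theta^*))$ and $\Delta_T=T^{-1/2}\partial_\theta l_T(\theta^*)$. We begin with three estimates that come straight from the assumptions. In the first one, the supremum is outside the norm.

\begin{lemma}\label{lemPointwise}
Under \A1--\A3, for every $p\ge1$,
\[
\sup_{\theta\in\Theta}\|\Y_T(\theta)-\Y(\theta)\|_p\le C_pT^{-\gamma},\qquad|\Y_T|_3=\cO(1),\qquad\Delta_T=\cO(1).
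\]
\end{lemma}

Interpolating between the first two estimates gives the key step.

\begin{lemma}\label{lemC2}
Under \A1--\A3, $\Y$ is of class $C^2$ with $|\Y|_2<\infty$, and
\[
\varepsilon_T:=|\Y_T-\Y|_2=\cO(T^{-\kappa}),\qquad\kappa=\gamma/(n+3).
\]
\end{lemma}

As in \cite{Clinet}, let $\Gamma=-\partial_\theta^2\Y(\theta^*)$. Since $\Y(\theta^*)=0$, condition \A4 gives $\partial_\theta\Y(\theta^*)=0$ and
\[
Q(u):=\tfrac12u^\top\Gamma u\ge3c|u|^2,\qquad u\in\R^n.
\]
The likelihood ratio $\Z_T(u)=\exp(T\Y_T(\theta^*+u/\sqrt T))$ is defined on the closure of $U_T=\sqrt T(\Theta-\theta^*)$.

\begin{proposition}[Gaussian bounds]\label{propBound}
Under \A1--\A4, there are nonnegative random variables $K_T=\cO(1)$ such that, almost surely,
\begin{equation}\label{eqBound}
-K_T-C|u|^2\le\log\Z_T(u)\le K_T-c|u|^2\qquad\text{for all }u\in\overline U_T.
\end{equation}
\end{proposition}

To identify the limit laws we use the information identity of \cite[Remark 2.5]{Clinet}, which we examine in Section \ref{secInfo}:
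\begin{equation}\label{eqInfo}
I_T:=\frac1T\sum_{\alpha=1}^d\int_{[0,T]\times\X}\frac{\partial_\theta f^\alpha(t,x,\theta^*)^{\otimes2}}{f^\alpha(t,x,\theta^*)}\one_{\{f^\alpha(t,x,\theta^*)\ne0\}}\,dt\,\rho(dx)\to^\Pb\Gamma.
\end{equation}

\begin{lemma}\label{lemCLT}
Under \A1--\A3 and \eqref{eqInfo}, $\Delta_T\to^d\Delta\sim\mathcal N(0,\Gamma)$.
\end{lemma}

Let $C_0(\R^n)$ be the space of continuous functions vanishing at infinity, with the uniform norm. Following the usual convention (see \cite[Appendix B]{MTY}), we extend $\Z_T$ to a nonnegative random element of $C_0(\R^n)$ whose values outside $U_T$ do not exceed $\sup_{\partial U_T}\Z_T$. One choice is $\Z_T(\Pi u)e^{-|u-\Pi u|}$, where $\Pi$ is the projection onto $\overline U_T$.

\begin{theorem}\label{thmLAN}
Suppose that \A1--\A4 hold.
\begin{description}
\item[(i)] (Large deviations) For every $L>0$ there is $C_L$ such that, for all $r>0$ and $T>0$,
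\[
\Pb\Big[\sup_{u\in U_T,\,|u|>r}\Z_T(u)\ge e^{-r}\Big]\le C_Lr^{-L}.
\]
\item[(ii)] (LAN) If \eqref{eqInfo} holds, then $\Z_T\to^d\Z$ in $C_0(\R^n)$, where $\Z(u)=\exp(u^\top\Delta-\frac12u^\top\Gamma u)$.
\item[(iii)] (Inverse moments) For every $\delta>0$, $\big(\int_{|u|\le\delta}\Z_T(u)\,du\big)^{-1}=\cO(1)$.
\end{description}
\end{theorem}

\begin{theorem}\label{thmMoments}
Suppose that \A1--\A4 hold, and let $\theta_T$ be a QMLE or a QBE. Then
\begin{equation}\label{eqLinear}
\big\|\sqrt T(\theta_T-\theta^*)-\Gamma^{-1}\Delta_T\big\|_p\to0\qquad\text{for every }p\ge1.
\end{equation}
If \eqref{eqInfo} holds, then for every continuous $F:\R^n\to\R$ of polynomial growth,
\[
\E\big[F\big(\sqrt T(\theta_T-\theta^*)\big)\big]\to\E\big[F(\Gamma^{-1/2}\xi)\big],\qquad\xi\sim\mathcal N(0,\mathrm{Id}_n).
\]
\end{theorem}

\begin{remark}
The factor $\frac12$ in $\Z$ is missing in \cite{Clinet}, by a misprint. The inverse moment bound is stated there for $T<1$ as well. As $U_T$ shrinks to a point when $T\to0$, this is a matter of how $\Z_T$ is extended: for $T<1$, take an extension equal to $1$ on $\{D+1\le|u|\le D+2\}$, and $\delta=D+2$.
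\end{remark}

\section{The information identity}\label{secInfo}

This section is not needed for the proofs of the two theorems. It shows that nothing is lost by assuming \eqref{eqInfo}.

\begin{proposition}\label{propInfo}
Suppose that \A1--\A4 hold.
\begin{description}
\item[(i)] Identity \eqref{eqInfo} holds if $\partial_\theta^2\lambda^\alpha(t,\theta^*)=\int_\X\partial_\theta^2f^\alpha(t,x,\theta^*)\rho(dx)$, $d\Pb\,dt$-a.e., for each $\alpha$.
\item[(ii)] Identity \eqref{eqInfo} is necessary for the convergence $\Z_T\to^d\Z$, and it is necessary for \eqref{eqMoments} to hold for any one of the estimators.
\end{description}
\end{proposition}

The condition in (i) is met when $\X$ is finite, when $q^\alpha$ does not depend on $\theta$, and whenever the first two derivatives of $f^\alpha(t,x,\cdot)$ have a $\rho$-integrable majorant near $\theta^*$. It can fail if a mass of order $|\theta-\theta^*|^2$ escapes to infinity in the mark space. This is the classical defect excluded by Le Cam's differentiability in quadratic mean.

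\begin{example}\label{exInfo}
Let $d=1$, $\X=\R\times\{0,1\}$, and let $\rho$ be the product of the Lebesgue and counting measures. Take $\theta=(a,b)\in(-\frac12,\frac12)\times(\frac14,\frac34)$ and $\theta^*=(0,\frac12)$. Consider a Poisson process of rate one with independent marks of density
\[
q(x,y,\theta)=\big[(1-a^2)\varphi(x)+a^2\varphi(x-1/a)\big]\,b^y(1-b)^{1-y},
\]
where $\varphi$ is the standard normal density and the second term in brackets is $0$ for $a=0$. All of conditions [A1]--[A4] of \cite{Clinet} hold, and $\Gamma=\mathrm{diag}(2,4)$. Yet, for both estimators, the first coordinate of $\sqrt T(\theta_T-\theta^*)$ tends to $0$ rather than to $\mathcal N(0,\frac12)$.
\end{example}

\section{Conclusion}\label{secConclusion}

The QLA of an ergodic marked point process reduces to the two-sided bound \eqref{eqBound}, which follows from interpolation and Taylor's formula. The point process enters only through Lemmas \ref{lemPointwise} and \ref{lemCLT}, so the same proof works for any contrast function on $\Theta$ that satisfies their conclusions and \A4. We have not revisited the second part of \cite{Clinet}, which is devoted to checking the hypotheses for marked Hawkes processes.

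\section{Appendix: Proofs}

We quote two standard results on c\`adl\`ag martingales starting from zero.

\emph{Burkholder--Davis--Gundy inequality} \cite[Theorem 26.12]{Kallenberg}. For a real martingale $M$ and $p\ge1$, $\|M_T\|_{2p}\le C_p\|[M]_T\|_p^{1/2}$.

\emph{Central limit theorem} \cite[VIII.3.22--3.24]{JS}. Let $(M^T_s)_{s\in[0,1]}$ be square integrable $\R^n$-valued martingales. If, as $T\to\infty$, $\langle M^T\rangle_s\to^\Pb s\Gamma$ for each $s$ and $\E\sum_{s\le1}|M^T_s-M^T_{s-}|^3\to0$, then $M^T_1\to^d\mathcal N(0,\Gamma)$.

\subsection{Proofs of Section \ref{secQLA}}

Call a predictable function $W$ \emph{admissible} if $\sup_t\E\int_\X|W^\alpha(t,x)|^pq^\alpha(t,x,\theta^*)\rho(dx)<\infty$ for all $\alpha$ and all $p\ge1$. If $W$ is admissible, so are $|W|$, $|W|^2$ and $|W|^3$.

\begin{lemma}\label{lemIntegrals}
Assume \A1--\A2 and let $W$ be admissible. Then $|W|*\nu_T$ and $|W|*\oN_T$ are $\cO(T)$, and $W*\tM$ is a martingale with $W*\tM_T=\cO(\sqrt T)$.
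\end{lemma}

\begin{proof}
We may take $W$ real. Evaluate $\lambda^\alpha$ and $q^\alpha$ at $\theta^*$. The measure $T^{-1}q^\alpha\,dt\,\rho(dx)$ has mass at most one on $[0,T]\times\X$, so Jensen's inequality gives
\[
\E\Big(\frac1T\int_{[0,T]\times\X}|W^\alpha|\,d\nu^\alpha\Big)^p\le\sup_t\E\int_\X|W^\alpha\lambda^\alpha|^pq^\alpha d\rho\le\sup_t\E\Big[\int_\X|W^\alpha|^{2p}q^\alpha d\rho+(\lambda^\alpha)^{2p}\Big]<\infty.
\]
Hence $|W|*\nu_T=\cO(T)$. In particular $W*\tM$ is a martingale, and the bound
\begin{equation}\label{eqInduction}
\big\||W|*\oN_T\big\|_p\le C_{p,W}T\quad\text{for all admissible }W
\end{equation}
holds for $p=1$. Suppose that it holds for some $p$. As there are no common jumps, $[W*\tM]_T=W^2*\oN_T$, and the Burkholder--Davis--Gundy inequality yields $\|W*\tM_T\|_{2p}\le C_{p,W}\sqrt T$ for all admissible $W$. Writing $|W|*\oN_T=|W|*\tM_T+|W|*\nu_T$, we obtain \eqref{eqInduction} for $2p$. Induction completes the proof.
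\end{proof}

\begin{lemma}[Interpolation]\label{lemInterpolation}
There is a constant $C$, depending only on $\Theta$, such that for every three times differentiable $g:\Theta\to\R$ and every $h\in(0,1]$,
\[
|g|_2\le C\Big(h^{-n-2}\int_\Theta|g|+h\sup_\Theta|\partial^3g|\Big).
\]
\end{lemma}

\begin{proof}
Let $B=\sup_\Theta|\partial^3g|$, which we may assume finite, and let $P$ be the Taylor polynomial of order two of $g$ at $\theta^*$. Since $\Theta$ is convex and bounded, $|g-P|_2\le CB$. All norms on the polynomials of degree at most two are equivalent, so $|P|_2\le C\int_\Theta|P|\le C\int_\Theta|g|+CB$. This settles the case $h=1$.

For general $h$, fix $\theta\in\Theta$ and apply that case to $v\mapsto g(\theta+h(v-\theta))$, which is defined on $\Theta$ by convexity. At $v=\theta$ we get
\[
h^i|\partial^ig(\theta)|\le C\Big(h^{-n}\int_\Theta|g|+h^3B\Big),\qquad i=0,1,2.
\]
It remains to use $h^i\ge h^2$.
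\end{proof}

\begin{proof}[Proof of Lemma \ref{lemPointwise}]
Consider a point $(\omega,t,x)$ at which $f^\alpha(t,x,\theta^*)>0$ and the suprema over $\theta$ in \A2 are finite. The remaining points form a predictable set which is negligible for $\nu^\alpha$, hence also for $\oN^\alpha$. The function $\log f^\alpha=\log\lambda^\alpha+\log q^\alpha$ is bounded on $\{\theta:f^\alpha(t,x,\theta)>0\}$. That set is therefore both open and closed in $\Theta$, and equals $\Theta$. We put
\[
\ell^\alpha(t,x,\theta)=\log f^\alpha(t,x,\theta)-\log f^\alpha(t,x,\theta^*),
\]
and $\ell^\alpha=0$ at the remaining points. We have $|\log\lambda^\alpha|\le\lambda^\alpha+1/\lambda^\alpha$, and the derivatives of $\log\lambda^\alpha$ are polynomials in $1/\lambda^\alpha$ and the derivatives of $\lambda^\alpha$. So $G^\alpha(t,x)=|\ell^\alpha(t,x,\cdot)|_3$ is admissible by \A2. Now
\begin{equation}\label{eqYT}
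\Y_T(\theta)=\frac1T\,\ell(\theta)*\oN_T-\frac1T\sum_\alpha\int_0^T\big(\lambda^\alpha(t,\theta)-\lambda^\alpha(t,\theta^*)\big)dt.
\end{equation}
Let $\oY_T(\theta)$ be the same expression with $\nu$ in place of $\oN$, so that
\begin{equation}\label{eqDecomposition}
\Y_T(\theta)=\oY_T(\theta)+T^{-1}\ell(\theta)*\tM_T.
\end{equation}
All these integrals are pathwise, and by dominated convergence they can be differentiated three times. By Lemma \ref{lemIntegrals} and \A2,
\[
|\Y_T|_3\le\frac1T\,G*\oN_T+\frac2T\sum_\alpha\int_0^T|\lambda^\alpha(t,\cdot)|_3\,dt=\cO(1),
\]
and similarly $|\oY_T|_3=\cO(1)$.

By \A1, $\lambda^\alpha(t,\theta)$ and $\lambda^\alpha(t,\theta^*)$ vanish together for almost every $t$. Splitting $\log f^\alpha$ as above, we find
\[
\oY_T(\theta)=\frac1T\sum_\alpha\int_0^T\phi\big(\lambda^\alpha(t,\theta^*),\lambda^\alpha(t,\theta)\big)dt+\frac1T\big(\log q(\theta)-\log q(\theta^*)\big)*\nu_T.
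\]
Thus \A3 gives $\sup_\theta\|\oY_T(\theta)-\Y(\theta)\|_p\le C_pT^{-\gamma}$ for large $T$, and then for all $T\ge1$ because $|\oY_T|_0=\cO(1)$. The bounds in the proof of Lemma \ref{lemIntegrals} depend on $W$ only through the moments defining admissibility, so they are uniform over $|W|\le G$. The last term of \eqref{eqDecomposition} therefore has $L^p$ norm at most $C_pT^{-1/2}$ for every $\theta$. This proves the first estimate.

Finally, \A1 also gives $\sum_\alpha\int_0^T\lambda^\alpha(t,\theta)\,dt=e^{\ell(\theta)}*\nu_T$, whence
\begin{equation}\label{eqKL}
\oY_T(\theta)=-T^{-1}\big(e^{\ell(\theta)}-1-\ell(\theta)\big)*\nu_T\le0=\oY_T(\theta^*).
\end{equation}
So $\partial_\theta\oY_T(\theta^*)=0$, and differentiating \eqref{eqDecomposition} yields
\begin{equation}\label{eqScore}
\Delta_T=T^{-1/2}\,\partial_\theta\ell(\theta^*)*\tM_T,
\end{equation}
which is $\cO(1)$ by Lemma \ref{lemIntegrals}.
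\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC2}]
Let $y_S(\theta)=\E[\Y_S(\theta)]$. By Lemma \ref{lemPointwise} and dominated convergence, $|y_S|_3\le C$ and $|y_S-\Y|_0\le CS^{-\gamma}$. For $S\ge T$, apply Lemma \ref{lemInterpolation} to $g=\Y_T-y_S$ with $h=T^{-\kappa}$. Minkowski's integral inequality and Lemma \ref{lemPointwise} give
\begin{equation}\label{eqCauchy}
\big\||\Y_T-y_S|_2\big\|_p\le C_p\big(T^{(n+2)\kappa-\gamma}+T^{-\kappa}\big)=2C_pT^{-\kappa}.
\end{equation}
By the triangle inequality, $|y_S-y_{S'}|_2\le CT^{-\kappa}$ for $S,S'\ge T$. Thus $(y_S)$ converges in the Banach space of $C^2$ functions with finite norm $|\cdot|_2$, and its limit must be $\Y$. Now let $S\to\infty$ in \eqref{eqCauchy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propBound}]
At $\theta^*$, the function $\Y_T-\Y$ vanishes and has gradient $\Delta_T/\sqrt T$. Since $\Theta$ is convex, Taylor's formula gives
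\begin{equation}\label{eqTaylor}
\big|\log\Z_T(u)-u^\top\Delta_T-T\Y(\theta^*+u/\sqrt T)\big|\le\varepsilon_T|u|^2\qquad\text{for all }u\in U_T.
\end{equation}
From \A4, $\partial_\theta\Y(\theta^*)=0$ and $|\Y|_2<\infty$ we get
\[
-C|u|^2\le T\Y(\theta^*+u/\sqrt T)\le-3c|u|^2.
\]
The other two terms satisfy
\[
|u^\top\Delta_T|\le c|u|^2+|\Delta_T|^2/c,\qquad\varepsilon_T|u|^2\le c|u|^2+cD^2T(\varepsilon_T/c)^{1/\kappa}.
\]
The second inequality is clear if $\varepsilon_T\le c$, and otherwise follows from $|u|^2\le D^2T$ and $1/\kappa\ge1$. Hence \eqref{eqBound} holds on $U_T$, and by continuity on $\overline U_T$, with
\[
K_T=|\Delta_T|^2/c+cD^2\,(T^\kappa\varepsilon_T/c)^{1/\kappa}.
\]
Lemmas \ref{lemPointwise} and \ref{lemC2} show that $K_T=\cO(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemCLT}]
Let $M_s^T=T^{-1/2}\partial_\theta\ell(\theta^*)*\tM_{sT}$, so that $M_1^T=\Delta_T$ by \eqref{eqScore}. For $s>0$, $\langle M^T\rangle_s=sI_{sT}\to^\Pb s\Gamma$. By Lemma \ref{lemIntegrals},
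\[
\E\sum_{s\le1}|M^T_s-M^T_{s-}|^3\le T^{-3/2}\,\E[G^3*\oN_T]\le CT^{-1/2},
\]
so the central limit theorem applies.
\end{proof}

For the limit statements, we compare $\Z_T$ with the Gaussian function
\begin{equation}\label{eqGaussian}
\oZ_T(u)=e^{u^\top\Delta_T-Q(u)}=e^{Q(v_T)}e^{-Q(u-v_T)},\qquad v_T=\Gamma^{-1}\Delta_T.
\end{equation}
Given a prior $\varpi$, let $\Z_T^\varpi(u)=\Z_T(u)\,\varpi(\theta^*+u/\sqrt T)/\varpi(\theta^*)$ on $U_T$, and $\Z_T^\varpi=0$ elsewhere.

\begin{lemma}\label{lemApprox}
Under \A1--\A4, $\eta_T^\varpi:=\sup_{u\in\R^n}e^{|u|}\,|\Z_T^\varpi(u)-\oZ_T(u)|\to^\Pb0$.
\end{lemma}

\begin{proof}
Both $\Z_T^\varpi$ and $\oZ_T$ are at most $Ce^{K_T-c|u|^2}$. For the first this is \eqref{eqBound}, and for the second it follows from $|u^\top\Delta_T|\le c|u|^2+K_T$ and $Q(u)\ge3c|u|^2$. As $K_T$ is bounded in probability, the supremum over $|u|>R$ tends to $0$ in probability when $R\to\infty$, uniformly in $T$.

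For fixed $R$, the ball $|u|\le R$ lies in $U_T$ for large $T$. Uniformly on this ball, $T\Y(\theta^*+u/\sqrt T)\to-Q(u)$ and $\varpi(\theta^*+u/\sqrt T)\to\varpi(\theta^*)$. So \eqref{eqTaylor} gives $\sup_{|u|\le R}|\Z_T^\varpi/\oZ_T-1|\to^\Pb0$, which suffices because $\oZ_T\le Ce^{K_T}$.
\end{proof}

We write $\eta_T$ for $\eta_T^\varpi$ when $\varpi$ is constant.

\begin{proof}[Proof of Theorem \ref{thmLAN}]
\textbf{(i)} By enlarging $C_L$, we may assume $r\ge\max(D,2/c)$. If $T<1$, no $u\in U_T$ has $|u|>r$. If $T\ge1$, the event implies $K_T\ge cr^2-r\ge r$ by \eqref{eqBound}, so its probability is at most $r^{-L}\sup_{T\ge1}\E[K_T^L]$.

\textbf{(ii)} Outside $U_T$ we have $\Z_T\le\sup_{\partial U_T}\Z_T\le e^{K_T-cr_0^2T}$. Hence
\[
\sup_{\R^n}|\Z_T-\oZ_T|\le\eta_T+e^{K_T-cr_0^2T}\to^\Pb0.
\]
The map sending $z\in\R^n$ to the function $u\mapsto e^{u^\top z-Q(u)}$ is continuous into $C_0(\R^n)$. So $\oZ_T\to^d\Z$ by Lemma \ref{lemCLT}, and the claim follows.

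\textbf{(iii)} We may assume $\delta<\min(1,r_0)$. Let $B_T=1+|\Delta_T|+|\Y_T|_2=\cO(1)$. By Taylor's formula, $|\log\Z_T(u)|\le B_T|u|$ for $|u|\le\delta$. Thus $\Z_T\ge e^{-1}$ on the ball of radius $\delta/B_T$, and $(\int_{|u|\le\delta}\Z_T)^{-1}\le C(B_T/\delta)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMoments}]
Put $u_T=\sqrt T(\theta_T-\theta^*)$. It is enough to show that
\begin{equation}\label{eqGoal}
u_T=\cO(1)\qquad\text{and}\qquad u_T-v_T\to^\Pb0.
\end{equation}
Indeed, $v_T=\cO(1)$, so \eqref{eqGoal} gives \eqref{eqLinear} by uniform integrability. Under \eqref{eqInfo}, Lemma \ref{lemCLT} then gives $u_T\to^d\mathcal N(0,\Gamma^{-1})$, and the family $F(u_T)$ is uniformly integrable.

\textbf{Step 1: the QMLE.} Let $E_T=\{K_T<cr_0^2T\}$, so that $\Pb[E_T]\to1$. On $E_T$, \eqref{eqBound} shows that $\Z_T<1=\Z_T(0)$ on $\partial U_T$. Hence $u_T$ lies in $U_T$ and maximizes $\Z_T$, and $\Z_T(u_T)\ge1$ yields $c|u_T|^2\le K_T$. Outside $E_T$, we have $|u_T|^2\le D^2T\le D^2K_T/(cr_0^2)$. Thus $u_T=\cO(1)$.

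On $E_T\cap\{v_T\in U_T\}$, whose probability also tends to one,
\[
\oZ_T(u_T)\ge\Z_T(u_T)-\eta_T\ge\Z_T(v_T)-\eta_T\ge\oZ_T(v_T)-2\eta_T.
\]
Dividing by $\oZ_T(v_T)\ge1$ and using \eqref{eqGaussian}, we get $e^{-Q(u_T-v_T)}\ge1-2\eta_T$. So $u_T-v_T\to^\Pb0$.

\textbf{Step 2: the QBE.} Now $u_T$ is the mean of the probability density proportional to $\Z_T^\varpi$. By convexity, $U_1\subset U_T$. Jensen's inequality and the two sides of \eqref{eqBound} give
\[
e^{|u_T|}\le\frac{\int e^{|u|}\,\Z_T^\varpi(u)\,du}{\int\Z_T^\varpi(u)\,du}\le\frac{\sup\varpi}{\inf\varpi}\cdot\frac{\int_{\R^n}e^{|u|-c|u|^2}du}{\int_{U_1}e^{-C|u|^2}du}\;e^{2K_T}.
\]
Hence $|u_T|\le2K_T+C$, and $u_T=\cO(1)$.

By \eqref{eqGaussian}, $\int(u-v_T)\oZ_T(u)\,du=0$ and $\int\oZ_T\ge m:=\int e^{-Q}>0$. Therefore
\[
|u_T-v_T|=\frac{\big|\int(u-v_T)(\Z_T^\varpi-\oZ_T)(u)\,du\big|}{\int\Z_T^\varpi(u)\,du}\le\frac{C(1+|v_T|)\,\eta_T^\varpi}{m-C\eta_T^\varpi}
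\]
as soon as the last denominator is positive. Lemma \ref{lemApprox} completes the proof of \eqref{eqGoal}.
\end{proof}

\subsection{Proofs of Section \ref{secInfo}}

\begin{proof}[Proof of Proposition \ref{propInfo}]
Let $J_T=-\partial_\theta^2\oY_T(\theta^*)$. By \eqref{eqDecomposition},
\[
J_T=-\partial_\theta^2\Y_T(\theta^*)+T^{-1}\partial_\theta^2\ell(\theta^*)*\tM_T,
\]
so $J_T\to\Gamma$ in $L^1$ by Lemmas \ref{lemC2} and \ref{lemIntegrals}.

\textbf{(i)} We have $\partial_\theta^2\ell^\alpha=\partial_\theta^2f^\alpha/f^\alpha-(\partial_\theta\ell^\alpha)^{\otimes2}$, $\nu^\alpha$-a.e. At almost every $(t,x)$ with $f^\alpha(t,x,\theta^*)=0$, the function $f^\alpha(t,x,\cdot)$ vanishes identically, by \A1 applied to a countable dense set of parameters. Consequently
\[
J_T-I_T=\frac1T\sum_\alpha\int_0^T\Big(\partial_\theta^2\lambda^\alpha(t,\theta^*)-\int_\X\partial_\theta^2f^\alpha(t,x,\theta^*)\rho(dx)\Big)dt=0.
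\]

\textbf{(ii)} Take $\theta=\theta^*+sv$ in \eqref{eqKL}, divide by $-s^2/2$ and let $s\to0$. Fatou's lemma gives $v^\top J_Tv\ge v^\top I_Tv$, so $J_T-I_T$ is positive semidefinite. Either of the two conclusions forces $\Delta_T\to^d\mathcal N(0,\Gamma)$, by Lemma \ref{lemApprox} for the first and by \eqref{eqLinear} for the second. Since $\Delta_T=\cO(1)$, \eqref{eqScore} then gives $\E[I_T]=\E[\Delta_T^{\otimes2}]\to\Gamma$. Thus $\E[\mathrm{tr}(J_T-I_T)]\to0$, and $I_T\to\Gamma$ in $L^1$.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{exInfo}]
Write $q=\varphi(x)R(a,x)\,b^y(1-b)^{1-y}$, where
\[
R=1-a^2+w,\qquad w(a,x)=a^2e^{x/a-1/(2a^2)},\qquad w(0,x)=0.
\]
For fixed $x$, the function $w(\cdot,x)$ is $C^\infty$ on $\R$ and all its derivatives vanish at $0$. So $q$ is positive and smooth in $\theta$ near $\overline\Theta$, which gives [A1].

For $0<|a|\le\frac12$ and $i\le3$ we have $|\partial_a^iw|\le C(1+|x|+|a|^{-1})^{3i}w$. If $|a|^{-1}\le4|x|$, we use $w\le R$. Otherwise, we use $w\le e^{-1/(4a^2)}$ and $R\ge\frac34$. In both cases $|\partial_a^iR|/R\le C(1+|x|)^{3i}$. Together with $\frac34\le R\le1+e^{x^2/2}$, this gives $|\log q(x,y,\cdot)|_3\le C(1+|x|)^9$. Since $\lambda=1$, parts (i)--(iii) of [A2] in \cite{Clinet} follow. Part (iv) asks for negative moments of $|\partial_\theta^i\log q|$, $0\le i\le3$. It holds because $q\le(2\pi)^{-1/2}$ and $|\partial_b^i\log q|\ge1$ for $i=1,2,3$. All the time averages in [A3] of \cite{Clinet} are deterministic and independent of $T$, so that condition holds too.

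Next,
\[
\Y(a,b)=\int\varphi(x)\log R(a,x)\,dx+\tfrac12\log\big(4b(1-b)\big).
\]
This function is continuous on $\overline\Theta$, and negative away from $\theta^*$ by the strict Jensen inequality. As $\partial_a^2\log R(0,x)=-2$, its Hessian at $\theta^*$ is $-\mathrm{diag}(2,4)$. This proves [A4].

Finally, $\partial_a\log R(0,x)=0$ for all $x$, so the first coordinate of $\Gamma^{-1}\Delta_T$ is zero. The last claim now follows from \eqref{eqLinear}.
\end{proof}

\end{document}
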